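# On the Growth Rate of the Weight Distribution of Typical Irregular Doubly-Generalized LDPC Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the number of small linear-weight codewords of a typical irregular doubly-generalized LDPC (D-GLDPC) code is evaluated. Existing expressions for the growth rate $G(\alpha)$ describe only the ensemble average. For every ensemble in which $G$ has positive initial slope, it is shown that with probability tending to one the number of codewords of weight at most $\alpha n$ has exponent $G(\alpha)-\Delta\alpha^2+O(\alpha^{2+\varepsilon})$, with an explicit constant $\Delta\ge0$. The known first-order term therefore holds for almost all codes, as does an explicit term of order $\alpha^{3/2}$. At order $\alpha^2$ the average overestimates the typical code, unless the ensemble satisfies a strong regularity condition.

**Keywords:** Doubly-generalized LDPC codes, irregular code ensembles, typical codes, weight distribution.

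## I. Introduction

The weight distribution of low-density parity-check (LDPC) codes has mostly been studied through its ensemble average. Gallager [1] found the growth rate of this average for regular ensembles, and irregular ensembles were treated in [2]–[4]. By [4], the initial slope of the growth rate is $\log(\lambda'(0)\rho'(1))$, where $\lambda$ and $\rho$ are the edge-perspective degree distributions.

Generalized LDPC codes [5] allow any linear code at a check node (CN), and D-GLDPC codes [6] also allow any linear code at a variable node (VN). Flanagan, Paolini, Chiani and Fossorier [7] showed that, when both node sets contain codes of minimum distance 2,

$$G(\alpha)=\alpha\log\frac1{P^{-1}(1/C)}+o(\alpha).\tag{1}$$

Here $P$ and $C$ are defined in Section III, and $P^{-1}(1/C)$ is also the stability bound over the binary erasure channel. The remainder is given as $O(\alpha^2)$ in [7]. The journal version [8] amends it to $O(\alpha^{3/2})$ in general and also covers larger minimum distances. An exact evaluation of $G$ through four polynomial equations was given in [9].

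All of these results concern an expectation. Where $G$ is negative, Markov's inequality shows that almost no code has codewords of that weight. Where $G$ is positive, it gives only an upper bound for an individual code, since the average may be dominated by rare codes.

Lower bounds for individual codes were obtained for regular LDPC ensembles by the second moment method [10], [11]. For irregular ensembles, statistical physics methods predict that the typical and average growth rates differ [12]. A related non-rigorous calculation for short circuits in random graphs appears in [13]. For LDPC codes whose VNs all have degree 2, the weight enumerator is an Ising partition function, to which the rigorous results of [14] apply. We know of no rigorous evaluation of the typical growth rate for general irregular ensembles, even to first order and even for LDPC codes.

In this paper, the typical growth rate is determined up to and including order $\alpha^2$, for every D-GLDPC ensemble with positive initial slope. This extends (1) from the average to almost all codes. It also proves the predicted gap at small weights and gives its leading term.

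The proof reweights the second moment by a statistic that counts paths in the Tanner graph. Correcting a second moment by subgraph counts goes back to Robinson and Wormald [15], and path counts were used for this purpose by Prodromidis and Sly [16] in the critical Ising model. The resulting probability bound is then amplified by concentration, following an idea of Frieze [17], here with an inequality of Talagrand [18]. This yields words that violate a few constraints, and a final step repairs them using the weight-2 local codewords.

Section II describes the ensemble, and Section III introduces the parameters that enter the result. The main theorem is stated and proved in Section IV. Four lemmas are proved in the Appendix.

## II. Irregular D-GLDPC Code Ensemble

The ensemble $\mathcal M_n$ is specified by finite sets $I_v$ and $I_c$ of VN and CN types. A VN of type $t$ is a binary linear code of length $q_t$ and dimension $k_t$, together with a generator matrix. A CN of type $t$ is a binary linear code of length $s_t$. The fractions of edges attached to these types are $\lambda_t>0$ and $\rho_t>0$. Put $e_t=\lambda_t/q_t$ for VN types, $e_t=\rho_t/s_t$ for CN types, and $\int\lambda=\sum_{t\in I_v}e_t$.

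With $n$ VNs there are $E=n/\int\lambda$ edges and $e_tE$ nodes of type $t$. Only those $n$ for which these numbers are integers are considered. Each node has one *socket* for each coordinate of its local code. A code in $\mathcal M_n$ is given by a uniformly random bijection $\pi$ from the VN sockets to the CN sockets. The smallest minimum distances among the CN and VN types are denoted by $r$ and $p$, and we assume $r=p=2$ throughout.

For a local codeword $\mathbf c$, let $|\mathbf c|$ be its Hamming weight. At a VN, let $u(\mathbf c)$ be the weight of the information word that generates $\mathbf c$. At a CN, let $u(\mathbf c)=0$.

*Definition II.1:* A *configuration* $\xi$ is a choice of one local codeword at every node. It places a bit $\xi(a)$ on each socket $a$, and its *weight* is the sum of $u(\mathbf c)$ over the nodes. An edge of $\pi$ is *violated* if its sockets carry different bits. A local codeword, or a node carrying it, is *light* if $|\mathbf c|=2$ and *heavy* if $|\mathbf c|\ge3$.

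*Definition II.2:* A *path* of length $\ell$ is a sequence $F=((a_1,b_1),\dots,(a_\ell,b_\ell))$ of pairs of sockets from opposite sides, such that $b_i$ and $a_{i+1}$ are distinct sockets of one node and the $\ell+1$ nodes visited are distinct. We write $F\subset\pi$ if $\pi$ matches every $a_i$ with $b_i$.

The codewords of $\pi$ are the configurations that violate no edge. Let $N_w$ and $N_{\le w}$ count the codewords of weight $w$ and of weight at most $w$. The average growth rate is

$$G(\alpha)=\lim_{n\to\infty}\frac1n\log\mathbb E N_{\alpha n},$$

taken along those $n$ for which $\alpha n$ is an integer and the expectation is positive.

## III. Additional Definitions and Notation

Let $A^{(t)}(z)=\sum_{\mathbf c}z^{|\mathbf c|}$ and $B^{(t)}(x,y)=\sum_{\mathbf c}x^{u(\mathbf c)}y^{|\mathbf c|}$ be the local enumerators of the CN and VN types. Define

$$P_j(x)=j\sum_{t\in I_v}e_t\sum_{|\mathbf c|=j}x^{u(\mathbf c)},\qquad C_j=j\sum_{t\in I_c}e_t\,\#\{\mathbf c:|\mathbf c|=j\}.$$

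Write $P=P_2$, $C=C_2$, $V=P(1)$ and $x_0=P^{-1}(1/C)$. The slope in (1) is positive exactly when $x_0<1$, that is, when $CV>1$.

If two sockets $a,a'$ of a node form the support of a light word $\mathbf c$, set

$$\varphi(a,a')=\begin{cases}Cx_0^{u(\mathbf c)}&\text{at a VN},\\ 1/C&\text{at a CN}.\end{cases}$$

Otherwise set $\varphi(a,a')=0$. Let $h(a)=\sum_{a'}\varphi(a,a')$. The mean of $h$ over the sockets of either side is 1. Denote its variances over the VN and CN sockets by $\nu_v$ and $\nu_c$.

The values of $E^{-1}\sum_{a,a'}\varphi(a,a')^2$ on the two sides are

$$\theta_v=C^2P(x_0^2),\qquad\theta_c=1/C.$$

Their product $\theta=CP(x_0^2)$ is less than 1 when $CV>1$. Finally, define

$$\eta=\frac2{Cx_0P'(x_0)},\qquad\Gamma=\frac{2\nu_v\nu_c+\theta_v\nu_c^2+\theta_c\nu_v^2}{2(1-\theta)},\qquad R=C^{3/2}P_3(x_0)+C^{-3/2}C_3,$$

$$\kappa=\tfrac13R\,\eta^{3/2}\left({\textstyle\int}\lambda\right)^{1/2},\qquad\Delta=\tfrac12\Gamma\eta^2{\textstyle\int}\lambda.$$

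The letters $K$ and $c$ denote positive constants that depend only on the ensemble and may change between occurrences. The normalized weight is always fixed, and small, before $n\to\infty$. Terms that are $o(E)$ in an exponent are absorbed without comment. An event holds *with high probability* (w.h.p.) if its probability tends to 1.

## IV. Typical Growth Rate for the D-GLDPC Code Ensemble

Our main result is the following.

**Theorem IV.1:** *Let $r=p=2$ and $CV>1$. There are $\alpha_0,\varepsilon>0$, depending only on the ensemble, with the following properties.*

*(a) On $(0,\alpha_0)$, $G$ is a convergent power series in $\sqrt\alpha$, and*

$$G(\alpha)=\alpha\log\frac1{P^{-1}(1/C)}+\kappa\alpha^{3/2}+O(\alpha^2).$$

*(b) For every fixed $\alpha\in(0,\alpha_0)$, w.h.p.*

$$\left|\frac1n\log N_{\le\alpha n}-\big(G(\alpha)-\Delta\alpha^2\big)\right|\le\alpha^{2+\varepsilon}.$$

Part (a) comes from expanding the equations of [9]. It shows that the remainder in (1) is $O(\alpha^2)$ exactly when no local code has a word of weight 3. Part (b) is the principal new statement. Note that $\Delta>0$ unless $h(a)=1$ at every socket.

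Since $G$ is increasing near zero, $G(\alpha)$ is also the growth rate of $\mathbb EN_{\le\alpha n}$. Applying (b) at $\alpha-\alpha^{2+\varepsilon/2}$ shows that, for small $\alpha$, all but an exponentially small fraction of the codewords counted have weight above $(\alpha-\alpha^{2+\varepsilon/2})n$.

For an LDPC ensemble with $\lambda'(0)\rho'(1)>1$, the parameters reduce to

$$\eta=2,\quad\theta_v=\frac1{\lambda'(0)},\quad\theta_c=\frac1{\rho'(1)},\quad\nu_v=\frac1{\lambda'(0)}-1,\quad\nu_c=\frac{\rho''(1)+\rho'(1)}{\rho'(1)^2}-1.$$

Thus $\Delta>0$ unless all VNs have degree 2 and all CNs have the same degree. For example, $\lambda(x)=(x+x^2)/2$ and $\rho(x)=x^5$ give $x_0=2/5$, $\kappa=5\sqrt6/9$ and $\Delta=5/36$.

The proof has six parts. We normalize by $E$ and write $\beta=\alpha\int\lambda$.

### A. Expected number of codewords of a given composition

A configuration has *composition* $m$ if $m_{t,\mathbf c}E$ nodes of type $t$ carry the word $\mathbf c$. We regard the coordinates with $\mathbf c\ne0$ as the free ones. The weight is $\beta(m)E$, where $\beta(m)=\sum u(\mathbf c)m_{t,\mathbf c}$.

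A codeword must be *balanced*: the sum $\sum|\mathbf c|m_{t,\mathbf c}$ must take the same value $\omega(m)$ on both sides. A balanced configuration is a codeword with probability $\binom E{\omega(m)E}^{-1}$. By Stirling's formula, the expected number of codewords of composition $m$ is $\exp(E\Phi(m)+O(\log E))$, where

$$\Phi(m)=\sum_t\sum_{\mathbf c}m_{t,\mathbf c}\log\frac{e_t}{m_{t,\mathbf c}}-H_2(\omega(m)).$$

Here the sum includes $\mathbf c=0$, and $H_2$ is the binary entropy in nats.

Put $\Psi_v=\sum_{t\in I_v}e_t\log B^{(t)}(x,y)$ and $\Psi_c=\sum_{t\in I_c}e_t\log A^{(t)}(z)$. Consider the system of [9],

$$x\,\partial_x\Psi_v=\beta,\qquad y\,\partial_y\Psi_v=z\Psi_c'=\omega,\qquad yz=\frac\omega{1-\omega}.\tag{2}$$

Given a solution, let $\mu_t$ be the law on local codewords proportional to $x^{u(\mathbf c)}y^{|\mathbf c|}$ at a VN and to $z^{|\mathbf c|}$ at a CN. Set $m^*_{t,\mathbf c}=e_t\mu_t(\mathbf c)$ and $g(\beta)=\Phi(m^*)$.

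**Lemma IV.2:** *For small $\beta>0$, (2) has a positive solution, analytic in $\sqrt\beta$, with $x=x_0+O(\sqrt\beta)$ and $\omega=\eta\beta(1+O(\sqrt\beta))$. It has the following properties.*

1. *$\mu_t(\mathbf c)=O(\omega^{|\mathbf c|/2})$. If $\mathbf c$ has support $\{a,a'\}$, then $\mu_t(\mathbf c)=\omega\varphi(a,a')+O(\omega^{3/2})$.*
2. *$g'(\beta)=-\log x$, and $g(\beta)=\beta\log(1/x_0)+\frac13R(\eta\beta)^{3/2}+O(\beta^2)$.*
3. *Every balanced $m$ with $\beta(m)\le\beta$ satisfies $\Phi(m)\le g(\beta)-c\|m-m^*\|_\infty^2/\omega$.*

There are only polynomially many compositions. If one balanced composition has weight exactly $\beta E$, then another lies within $O(1/E)$ of $m^*$. Indeed, we may translate by integer solutions of the two homogeneous linear constraints, and all coordinates of $m^*$ are positive. Hence $G(\alpha)=g(\alpha\int\lambda)/\int\lambda$, which proves part (a).

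From now on $\omega$ is the value given by Lemma IV.2, and $\Lambda=\lceil\log^2(1/\omega)\rceil$. A balanced configuration is called *regular* if $\|m-m^*\|_\infty\le\omega^{5/4}$.

### B. Exponential moments of a path statistic

Give a path $F$ of length $\ell$ the weight

$$W_F=(h(a_1)-1)\,\prod_{i=1}^{\ell-1}\varphi(b_i,a_{i+1})\;(h(b_\ell)-1),$$

and define

$$S(\pi)=\frac12\sum_{F\subset\pi,\ \ell\le L}W_F.$$

Let $\boldsymbol\xi$ be a list of $d\in\{0,1,2\}$ regular configurations that are simultaneously codewords of some $\pi$. Write $\mathbb P_{\boldsymbol\xi}$ for the law of $\pi$ conditioned on their being codewords. Write $\mathbb P_{\boldsymbol\xi,\zeta}$ for the law with density proportional to $e^{\zeta S}$ relative to $\mathbb P_{\boldsymbol\xi}$. A node is *shared* if $d=2$ and both configurations are nonzero there.

**Lemma IV.3:** *There are a constant $\delta\in(0,1/8]$ and a choice $L=L(\omega)$ such that the following hold for $|\zeta|\le2\omega$.*

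1. *$\log\mathbb E_{\boldsymbol\xi}e^{\zeta S}\le K\omega^{15/8}E$.*
2. *$\mathbb P_{\boldsymbol\xi,\zeta}(F\subset\pi)\le2\,\mathbb P_{\boldsymbol\xi}(F\subset\pi)$ for every path of length at most $4\Lambda$.*
3. *If at most $\omega^{5/4}E$ nodes are shared, then*

$$\log\mathbb E_{\boldsymbol\xi}e^{\zeta S}=E\left[\left(d\omega\zeta+\tfrac12\zeta^2\right)\Gamma+O(\omega^{2+\delta})\right].\tag{3}$$

Taking $d=0$ and $\zeta=\pm\omega^{1+\delta/2}$ in (3), Markov's inequality gives

$$\mathbb P\big(|S|>\omega^{1+\delta/4}E\big)\le2\exp\big(-\tfrac12\omega^{2+3\delta/4}E\big).\tag{4}$$

### C. Upper bound for a typical code

Consider the codewords of weight at most $\beta E$. By Lemma IV.2, the expected number of them that are not regular is at most $\exp(E[g-c\omega^{3/2}])$. Let $Z_{\rm reg}$ count the regular ones. By (3) with $d=1$ and $\zeta=-\omega$,

$$\mathbb E\big[Z_{\rm reg}e^{-\omega S}\big]\le\exp\big(E[g-\tfrac12\Gamma\omega^2+K\omega^{2+\delta}]\big).$$

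Markov's inequality and (4) now show that, w.h.p.,

$$\frac1E\log N_{\le\beta E}\le g(\beta)-\tfrac12\Gamma\omega^2+K\omega^{2+\delta/4}.\tag{5}$$

### D. Expected number of pairs of codewords

Fix a balanced composition within $O(1/E)$ of $m^*$, and let $\Omega$ be the set of configurations having it. Each of them has $k=\omega E+O(1)$ ones on each side. Let $Z$ count the codewords in $\Omega$, so that $\mathbb EZ=e^{Eg+o(E)}$. The uniform law on $\Omega$ is the product of the laws $\mu_t$ conditioned on an event of probability $E^{-O(1)}$.

The *overlap* of two configurations on one side is the number of sockets on that side where both equal 1. Two codewords have the same overlap on both sides. Let $Z_j$ count the ordered pairs of codewords in $\Omega$ with overlap $j$, and write $j=\sigma\omega^2E$.

A pair with overlap $j$ on both sides consists of codewords with probability $\binom Ek^{-2}/p_0(j)$, where

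$$p_0(j)=\binom kj\binom{E-k}{k-j}\Big/\binom Ek=e^{-EI(\sigma)+o(E)}.$$

Stirling's formula gives

$$I(\sigma)=\omega^2(\sigma\log\sigma+\sigma+1)+2\omega(1-\sigma\omega)\log(1-\sigma\omega)+O((1+\sigma)\omega^3).\tag{6}$$

If $p_v$ and $p_c$ are the laws of the two overlaps for a uniform pair in $\Omega^2$, then

$$\frac{\mathbb EZ_j}{(\mathbb EZ)^2}=\frac{p_v(j)p_c(j)}{p_0(j)}.\tag{7}$$

**Lemma IV.4:** *Uniformly in $j$, the ratio (7) is at most $\exp(E[\Gamma\omega^2+K\omega^{5/2}])$, and it is also at most $\exp(K\omega^2E-cj)$.*

### E. Codes with many weakly overlapping codewords

A *chain* of a configuration is a path in $\pi$ of length at most $4\Lambda$ whose sockets all carry 1, which ends at a heavy node and visits exactly three heavy nodes. Let $\mathcal F(\pi)$ be the set of codewords in $\Omega$ with at most $\omega^{9/4}E$ chains. Put

$$U=|\mathcal F(\pi)|\,e^{-\omega S},\qquad\bar Z=e^{-\Gamma\omega^2E/2}\,\mathbb EZ.$$

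Fix $\xi\in\Omega$ and explore its chains backwards under $\mathbb P_\xi$. There are $O(\omega^{3/2}E)$ heavy nodes from which to start. A light node offers only one continuation, and each step reaches a heavy node with probability $O(\sqrt\omega)$. The expected number of chains is therefore $O(\Lambda^3\omega^{5/2}E)$.

By Lemma IV.3, the same estimate holds under $\mathbb P_{\xi,-\omega}$. Under that law, $\xi\in\mathcal F(\pi)$ with probability at least $1/2$. Summing over $\xi$ and using (3), we obtain

$$\mathbb EU\ge\tfrac12\mathbb E\big[Ze^{-\omega S}\big]\ge\bar Z\exp(-K\omega^{2+\delta}E).\tag{8}$$

We turn to the second moment. Call a pair in $\Omega^2$ *bad* if it shares more than $\omega^{5/4}E$ nodes. Under the product law, each node is shared independently with probability $O(\omega^2)$. By the Chernoff bound, the fraction of bad pairs is at most $\exp(K\omega^2E-\omega^{5/4}E)$.

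For $j\le\omega^{4/3}E$, (6) gives $1/p_0(j)\le\exp(K\omega^{4/3}\log(1/\omega)E)$. For larger $j$ we use the second bound of Lemma IV.4. Together these show that the expected number of bad pairs of codewords is at most $(\mathbb EZ)^2\exp(-c\omega^{4/3}E)$. By the first part of Lemma IV.3, a bound of the same form holds after weighting by $e^{-2\omega S}$.

For every other pair, (3) with $d=2$ and $\zeta=-2\omega$ gives the factor $\exp(E[-2\Gamma\omega^2+O(\omega^{2+\delta})])$. Lemma IV.4 then yields, for a sufficiently large constant $K_1$,

$$\mathbb EU^2\le\bar Z^2\exp(K\omega^{2+\delta}E),\qquad\mathbb E\Big[e^{-2\omega S}\sum_{j>K_1\omega^2E}Z_j\Big]\le\bar Z^2e^{-\omega^2E}.\tag{9}$$

By (8), (9) and the Paley–Zygmund inequality, $U\ge\frac12\mathbb EU$ with probability at least $\exp(-K\omega^{2+\delta}E)$. Remove from this event the event in (4), and also the event that the second random variable in (9) exceeds $\bar Z^2e^{-\omega^2E/2}$. Both have much smaller probability. There remains a set $\mathcal G$ of bijections with

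$$\mathbb P(\mathcal G)\ge\exp(-K\omega^{2+\delta}E).$$

For $\pi'\in\mathcal G$ we have

$$|\mathcal F(\pi')|\ge\exp\big(E[g-\tfrac12\Gamma\omega^2-2\omega^{2+\delta/4}]\big).\tag{10}$$

Moreover, only an exponentially small fraction of the pairs in $\mathcal F(\pi')^2$ have overlap above $K_1\omega^2E$. For a VN socket $a$, let $f(a)$ be the fraction of $\xi\in\mathcal F(\pi')$ with $\xi(a)=1$. The mean overlap equals $\sum_af(a)^2$, so

$$\|f\|_2^2\le K\omega^2E.\tag{11}$$

### F. Lower bound for a typical code

The next lemma turns a configuration with few violated edges into a codeword.

**Lemma IV.5:** *W.h.p., $\pi$ has the following property. Let $M\ge\omega^3E$, let $\xi$ be a configuration, and let $B$ be a set of at most $M$ edges containing all edges violated by $\xi$. If at most $M$ chains of $\xi$ avoid $B$, then some codeword of $\pi$ differs from $\xi$ at no more than $K\Lambda^2M$ nodes.*

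We also use Talagrand's inequality for permutations [18, Theorem 5.1]. For a nonempty set $\mathcal B$ of bijections, define

$$D(\pi',\mathcal B)=\sup_{f\ge0,\ \|f\|_2\le1}\ \min_{\pi\in\mathcal B}\sum_{a:\,\pi(a)\ne\pi'(a)}f(a).$$

The inequality states that $\mathbb E\exp(D(\pi',\mathcal B)^2/16)\le1/\mathbb P(\mathcal B)$ for uniform $\pi'$.

Let $\mathcal B$ be the set of $\pi$ that have the property in Lemma IV.5 but fail to satisfy

$$\frac1E\log N_{\le(\beta+\omega^{2+\delta/4})E}\ge g(\beta)-\tfrac12\Gamma\omega^2-4\omega^{2+\delta/4}.\tag{12}$$

Suppose that $\mathbb P(\mathcal B)\ge\exp(-\omega^{2+\delta}E)$ for some large $E$. Then some $\pi'\in\mathcal G$ has $D(\pi',\mathcal B)^2\le K\omega^{2+\delta}E$. By (11), there is $\pi\in\mathcal B$ with

$$\sum_{a:\,\pi(a)\ne\pi'(a)}f(a)\le K\omega^{2+\delta/2}E.$$

For $\xi\in\mathcal F(\pi')$, let $B_\xi$ consist of the edges of $\pi$ that are not edges of $\pi'$ and have a 1 on at least one socket. It contains every edge of $\pi$ violated by $\xi$. Its mean size over $\mathcal F(\pi')$ is at most twice the last sum. Hence $|B_\xi|\le M:=\omega^{2+\delta/3}E$ for at least half of the $\xi$.

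A chain in $\pi$ that avoids $B_\xi$ is a chain in $\pi'$, so there are at most $\omega^{9/4}E\le M$ of them. Lemma IV.5 therefore maps half of $\mathcal F(\pi')$ to codewords of $\pi$, changing at most $K\Lambda^2M$ nodes each time.

These codewords have weight at most $(\beta+\omega^{2+\delta/4})E$. Each has at most

$$\exp\big(K\Lambda^2M\log(1/\omega)\big)\le\exp(\omega^{2+\delta/4}E)$$

preimages. By (10), $\pi$ satisfies (12), which is a contradiction. Thus $\mathbb P(\mathcal B)\to0$, and (12) holds w.h.p.

Finally, apply (12) with $\beta-K\beta^{2+\delta/4}$ in place of $\beta$. Since $g'$ is bounded and $\omega^2=\eta^2\beta^2+O(\beta^{5/2})$, this and (5) give, w.h.p.,

$$\frac1E\log N_{\le\beta E}=g(\beta)-\tfrac12\Gamma\eta^2\beta^2+O(\beta^{2+\delta/4}).$$

Dividing by $\int\lambda$ proves part (b) with $\varepsilon=\delta/5$. ∎

## V. Conclusion

For D-GLDPC ensembles with $CV>1$, the growth rate of the number of small linear-weight codewords of a typical code has been determined through order $\alpha^2$. It agrees with the ensemble average at orders $\alpha$ and $\alpha^{3/2}$, and lies below it by $\Delta\alpha^2$ at the next order. The theorem does not treat the boundary case $CV=1$ or the count at a single exact weight. It also leaves open whether $n^{-1}\log N_{\le\alpha n}$ converges for fixed $\alpha$, since it locates this quantity only to within $\alpha^{2+\varepsilon}$.

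## Appendix

### Proof of Lemma IV.2

*The solution.* We have

$$\Psi_v=\tfrac12P(x)y^2+\tfrac13P_3(x)y^3+O(y^4),\qquad\Psi_c=\tfrac12Cz^2+\tfrac13C_3z^3+O(z^4).$$

Substitute $y=\sqrt\beta\,\hat y$, $z=\sqrt\beta\,\hat z$ and $\omega=\beta\hat\omega$ in (2), and divide by $\beta$. The resulting system is analytic in $\sqrt\beta$. At $\beta=0$ it reads

$$\tfrac12xP'(x)\hat y^2=1,\qquad P(x)\hat y^2=C\hat z^2=\hat y\hat z=\hat\omega.$$

It is solved by $x=x_0$, $\hat\omega=\eta$, $\hat y^2=C\eta$ and $\hat z^2=\eta/C$.

The Jacobian is nonsingular. Indeed, the last three equations imply $CP(x)=1$, so their linearization forces $dx=0$, and then all other differentials vanish. The analytic implicit function theorem gives the required solution, and property 1 follows.

At $m^*$, for balanced variations, (2) gives

$$d\Phi=-\log x\,d\beta-\Big(\log(yz)-\log\frac\omega{1-\omega}\Big)d\omega=-\log x\,d\beta.\tag{13}$$

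Hence $g'=-\log x$, and clearly $g(0+)=0$. Multiplying the two expressions for $\omega$ in (2) gives

$$CP(x)=1-CP_3(x_0)y-C_3z/C+O(\beta)=1-R\sqrt{\eta\beta}+O(\beta).$$

Thus $\log(x/x_0)=-\frac12R\eta^{3/2}\sqrt\beta+O(\beta)$, and integration gives property 2.

*Maximality.* For compositions $m,m'$, put

$$\mathsf D(m,m')=\sum_t\sum_{\mathbf c\ne0}\Big(\sqrt{m_{t,\mathbf c}}-\sqrt{m'_{t,\mathbf c}}\Big)^2.$$

We first show that

$$\Phi(m)\le g(\beta)-c\,\mathsf D(m,m^*)\qquad\text{when }\beta(m)=\beta.\tag{14}$$

For such $m$, $\omega(m)$ is of order $\beta$ and $\mathsf D(m,m^*)=O(\beta)$. Let $m_H$ be the sum of the heavy coordinates, and fix a small constant $\vartheta>0$.

Suppose that $m_H>\vartheta\beta$. The coordinates with $\mathbf c\neq 0$, on both sides together, sum to at most $\omega(m)-m_H/2$. Therefore

$$\Phi(m)\le-\tfrac12m_H\log(1/\beta)+O(\beta).$$

Since $g(\beta)=O(\beta)$, this gives (14) for small $\beta$.

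Now consider the convex region $m_H\le\vartheta\beta$, which contains $m^*$. Let $\dot m$ be a direction that preserves balance and weight, and let $\dot\omega$ be the corresponding change of $\omega(m)$. Let $Q_v$ and $Q_c$ be the sums of $\dot m_{t,\mathbf c}^2/m_{t,\mathbf c}$ over the nonzero words of each side. The second derivative of $\Phi$ in this direction is at most

$$-Q_v-Q_c+\frac{\dot\omega^2}{\omega(m)(1-\omega(m))}.$$

On the CN side, the Cauchy–Schwarz inequality gives $\dot\omega^2\le(2+K\vartheta)\omega(m)Q_c$. On the VN side, let $\bar k=\max_tk_t$. Since the weight is preserved, $\dot\omega=\sum(|\mathbf c|-u(\mathbf c)/\bar k)\dot m_{t,\mathbf c}$. The same inequality then gives $\dot\omega^2\le(2-1/\bar k+K\vartheta)\omega(m)Q_v$.

For small $\vartheta$ and $\beta$, the second derivative is therefore at most $-c(Q_v+Q_c)$. By (13), the first derivative vanishes at $m^*$. Integrating along the segment from $m^*$ to $m$ proves (14).

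Finally, let $\beta(m)=\beta'\le\beta$. We have $g(\beta)-g(\beta')\ge c(\beta-\beta')$, because $x_0<1$. Each $\sqrt{m^*_{t,\mathbf c}}$ with $\mathbf c\ne0$ is Lipschitz in $\sqrt\beta$, so $\mathsf D(m^*(\beta'),m^*(\beta))\le K(\beta-\beta')$. Thus (14) extends to $\beta(m)\le\beta$. Property 3 follows because all free coordinates are $O(\omega)$. ∎

### Proof of Lemma IV.3

Write $O_L(X)$ for a quantity bounded by $K^LX$. We take $L=\lfloor c\log(1/\omega)\rfloor$, with $c$ so small that each factor $K^L$ below is at most $\omega^{-1/8}$. At most $K^L$ paths of length at most $L$ pass through a given node of any Tanner graph. Hence changing $\pi$ by a transposition changes $S$ by $O_L(1)$. We abbreviate $\mathbb P(F\subset\pi)$ to $\mathbb P(F)$.

*A switching identity.* Color each socket by the bits that $\boldsymbol\xi$ places on it. Then $\mathbb P_{\boldsymbol\xi}$ is uniform on color-preserving bijections. Call a node *active* if it has a socket of nonzero color. There are $O(\omega E)$ active nodes.

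For a color-preserving partial matching $F$, obtain $\pi^F$ from $\pi$ by inserting the pairs of $F$ in turn, each by at most one transposition. If $\pi$ has law $\mathbb P_{\boldsymbol\xi}$, then $\pi^F$ has this law conditioned on containing $F$. Putting $\partial_FS=S(\pi^F)-S(\pi)=O_L(|F|)$, we get

$$\mathbb P_{\boldsymbol\xi,\zeta}(F)=\mathbb P_{\boldsymbol\xi}(F)\,\mathbb E_{\boldsymbol\xi,\zeta}\,e^{\zeta\partial_FS}.\tag{15}$$

This proves property 2. Expanding the exponential and summing over paths of length at most $L$ gives

$$\mathbb E_{\boldsymbol\xi,\zeta}S=\mathbb E_{\boldsymbol\xi}S+\frac\zeta2\sum_FW_F\,\mathbb P_{\boldsymbol\xi}(F)\,\mathbb E_{\boldsymbol\xi,\zeta}\partial_FS+O_L(\omega^2E).\tag{16}$$

*The second term of (16).* Paths that meet an active node contribute $O_L(\omega E)$ to the sum. For any other path, $\mathbb P_{\boldsymbol\xi}(F)=(1+O_L(\omega))\mathbb P(F)$.

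The variable $\partial_FS$ is determined by the neighborhood of radius $L+2$ of the nodes of $F$, which has $O_L(1)$ edges. Under $\mathbb P$, this neighborhood meets an active node with probability $O_L(\omega)$. By (15), every realization avoiding the active nodes has the same probability under $\mathbb P_{\boldsymbol\xi,\zeta}$ and under $\mathbb P$, up to a factor $1+O_L(\omega)$. Hence $\mathbb E_{\boldsymbol\xi,\zeta}\partial_FS=\mathbb E\,\partial_FS+O_L(\omega)$.

Since $\mathbb E\,\partial_FS=\mathbb E[S\mid F\subset\pi]-\mathbb ES$, the second term of (16) equals

$$\zeta\operatorname{Var}S+O_L(\omega^2E).$$

*The variance.* In this step, implied constants may depend on $L$. We have

$$\operatorname{Var}S=\frac14\sum_{F,F'}W_FW_{F'}\operatorname{Cov}(1_{F\subset\pi},1_{F'\subset\pi}).$$

Group the pairs by their lengths $\ell,\ell'$, their starting sides, and the coincidences among their nodes and sockets. The covariance is constant in each group. Each group contributes $O(E)$ even in absolute value. Indeed, node-disjoint paths have covariance $O(E^{-\ell-\ell'-1})$, and otherwise the union is connected and has at most one more node than edges.

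Suppose that an end node of one path is not on the other. Summing over the socket at that end gives $O(1)$ in place of $O(E)$, because $h-1$ sums to zero on each side. Such a group contributes $O(1)$. The same cancellation gives $\mathbb ES=O(1)$.

If each path contains both end nodes of the other, there are two possibilities. Either the union contains a cycle, and the group again contributes $O(1)$, or $F'$ is $F$ or its reverse. Therefore

$$\operatorname{Var}S=\tfrac12\sum_FW_F^2\,\mathbb P(F)+O(1)=\Gamma_LE+O(1).$$

Here $\Gamma_L$ is half the sum, over $\ell\le L$ and both starting sides, of a product with one factor per node. An end node gives $\nu_v$ or $\nu_c$, and an inner node gives $\theta_v$ or $\theta_c$, according to its side. Length $2i+1$ contributes $\nu_v\nu_c\theta^i$, and length $2i+2$ contributes $\frac12(\theta_v\nu_c^2+\theta_c\nu_v^2)\theta^i$. Hence

$$\Gamma_L=\Gamma+O(\theta^{L/2})=\Gamma+O(\omega^\delta)$$

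for some $\delta\in(0,1/8]$.

*The first term of (16).* A sample of $\mathbb P_{\boldsymbol\xi}$ can be obtained from a uniform $\pi$ by inserting an independent random matching of the $O(\omega E)$ sockets of nonzero color. Thus $\mathbb E_{\boldsymbol\xi}S=O_L(\omega E)$ in all cases. Since $\mathbb E_{\boldsymbol\xi,\zeta}S$ is the derivative of $\log\mathbb E_{\boldsymbol\xi}e^{\zeta S}$, integrating (16) proves property 1.

Now suppose that at most $\omega^{5/4}E$ nodes are shared. Discard the paths that meet them, at a cost of $O_L(\omega^{5/4}E)$. The remaining sockets have color 0, or a color $i\in\{1,\dots,d\}$ meaning that only the $i$th configuration is 1 there. On each side, color 0 has $E(1-O(\omega))$ sockets and color $i$ has $\omega E(1+O(\omega^{1/4}))$.

Fix the colors of the edges of a path. Up to $o(E)$, the sum of $W_F\mathbb P_{\boldsymbol\xi}(F)$ factorizes. Each edge gives the reciprocal of the size of its color class. By regularity and Lemma IV.2, the nodes give the following factors, where $\nu_*$ and $\theta_*$ refer to the side of the node.

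- An end node of color $i$ gives $E(\omega\nu_*+O(\omega^{5/4}))$.
- An end node of color 0 gives $O(\omega E)$, because $h-1$ sums to zero.
- An inner node with colors $(i,i)$ gives $E(\omega\theta_*+O(\omega^{5/4}))$.
- An inner node gives $O(E)$ for colors $(0,0)$, $O(\omega E)$ for one zero and one nonzero color, and 0 for two different nonzero colors.

Each maximal run of edges of nonzero color thus contributes one factor $\omega$, and so does each end of color 0. Every coloring contributes $O_L(\omega^2E)$, except for the $d$ constant nonzero colorings. These give

$$\mathbb E_{\boldsymbol\xi}S=d\omega\Gamma_LE+O_L(\omega^{5/4}E).$$

Substituting in (16) and integrating in $\zeta$ proves (3). ∎

### Proof of Lemma IV.4

Draw two independent configurations from the product law. Give a VN socket the factor $1$, $\gamma$ or $\chi_v$ according as none, one or both of them equal 1 there. Let $M_v$ be the expectation of the product of these factors. Then

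$$p_v(j)\le E^{O(1)}M_v\,\gamma^{-2(k-j)}\chi_v^{-j},$$

with $0^0=1$. The same bound holds on the CN side with $M_c$ and $\chi_c$. We always choose $\chi_v\chi_c=\sigma$, and we apply $\log X\le X-1$ at each node.

*Large overlap.* Take

$$\gamma^2=1-\sigma\omega,\qquad\chi_v^2=\sigma\sqrt\theta/\theta_v,\qquad\chi_c^2=\sigma\sqrt\theta/\theta_c.$$

Both $\chi_v$ and $\chi_c$ are $O(\omega^{-1/2})$. By Lemma IV.2, a pair of local words whose supports have a union of size $i$ contributes $O(\omega^{i/2})$. Up to $O(\omega^{3/2})$, the only pairs that matter are $(\mathbf c,0)$, $(0,\mathbf c)$ and $(\mathbf c,\mathbf c)$ with $\mathbf c$ light. Hence

$$\frac1E\log M_v\le\omega(\gamma^2-1)+\tfrac12\omega^2\chi_v^2\theta_v+O(\omega^{3/2})=\sigma\omega^2\big(\tfrac12\sqrt\theta-1\big)+O(\omega^{3/2}),$$

and likewise for $M_c$. By (6), the logarithm of (7), divided by $E$, is at most

$$-(1-\sqrt\theta)\sigma\omega^2+O(\omega^{3/2}).$$

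This proves both claims when $\sigma\ge K_0\omega^{-1/2}$, for a large constant $K_0$.

*Small overlap.* Let $\sigma<K_0\omega^{-1/2}$. Then (6) becomes

$$I(\sigma)=\omega^2\big[\sigma\log\sigma-\sigma+1+O((1+\sigma)\sqrt\omega)\big].$$

Take $\gamma=1$, $\chi_v=1+Y_v$ and $\chi_c=1+Y_c$, with $Y_v,Y_c=O(\sqrt{1+\sigma})$. A VN of type $t$ contributes to $M_v$ the factor

$$\sum_AY_v^{|A|}\,\mu_t(\mathbf c=1\text{ on }A)^2,$$

where $A$ runs over the sets of its sockets. By Lemma IV.2,

$$\frac1E\log M_v\le\omega^2\big[(1+\nu_v)Y_v+\tfrac12\theta_vY_v^2+O((1+\sigma)\sqrt\omega)\big],$$

and likewise for $M_c$. Since $\sigma=(1+Y_v)(1+Y_c)$, the logarithm of (7) is at most $E\omega^2[Q+O((1+\sigma)\sqrt\omega)]$, where

$$Q=\nu_vY_v+\nu_cY_c+\tfrac12\theta_vY_v^2+\tfrac12\theta_cY_c^2-Y_vY_c.$$

The stationary point of $Q$ is

$$Y_v^*=\frac{\nu_c+\theta_c\nu_v}{1-\theta},\qquad Y_c^*=\frac{\nu_v+\theta_v\nu_c}{1-\theta},$$

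and the value there is $\Gamma$. Along the line $Y_v=Y_v^*+\tau/\sqrt{\theta_v}$, $Y_c=Y_c^*+\tau/\sqrt{\theta_c}$, we have

$$Q=\Gamma-(\theta^{-1/2}-1)\tau^2.$$

On the half-line where $\chi_v,\chi_c\ge0$, the product $\chi_v\chi_c$ takes every value $\sigma\ge0$, and $1+\sigma$ is of order $1+\tau^2$. The logarithm of (7) is therefore at most $E\omega^2[\Gamma+K\sqrt\omega-c\tau^2]$. Both claims follow. ∎

### Proof of Lemma IV.5

*An auxiliary graph.* Call two sockets of a node equivalent if they are equal or form the support of a light word. By linearity this is an equivalence relation, and every even subset of a class is the support of a local codeword. Let $\mathcal H$ be the bipartite multigraph whose vertices are the classes and whose edges are those of $\pi$. It is a bipartite configuration model with bounded degrees. Its local limit is an alternating branching process with offspring means $V$ and $C$, which is supercritical because $CV>1$.

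We use two known facts.

- For each fixed radius, the empirical distribution of neighborhoods in the Tanner graph converges in probability to the corresponding tree distribution [19].
- In a supercritical bipartite configuration model with bounded degrees and convergent degree distributions, the fraction of vertices of one side that lie in the largest component converges in probability to the survival probability of the process started on that side [20].

Let $\mathcal K$ be the largest component of $\mathcal H$. Call a VN-side vertex *deep* if a path of $\Lambda$ edges in $\mathcal H$ starts there. Call it *exceptional* if it is deep and either lies outside $\mathcal K$ or has fewer than $\omega^{-3}$ vertices within distance $\Lambda$.

Let $\phi$ be the generating function of two generations of the process, let $\phi_i$ be its $i$th iterate, and let $X_i$ be the size of generation $2i$. For $T_0=\lceil\omega^{-3}\rceil$,

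$$\mathbb P(0<X_i\le T_0)\le4\big(\phi_i(1-1/T_0)-\phi_i(0)\big).$$

Since $\phi'(1)>1$, $O(\log T_0)$ iterations bring $1-1/T_0$ below a fixed constant less than 1. After that, its iterates converge geometrically to the extinction probability, as do those of 0.

For $i$ of order $\Lambda$, both this probability and $\mathbb P(X_i>0,\text{ extinction})$ are therefore $O(\omega^3)$. The different offspring law at the root affects only the constant. For large $E$, every VN-side vertex of $\mathcal K$ is deep. The two facts above thus show that, w.h.p., there are $O(\omega^3E)$ exceptional vertices. This has two consequences.

First, every type has a node all of whose edges lie in $\mathcal K$. Indeed, for a fraction of the nodes of that type bounded below independently of $\omega$, the VN-side end of every edge is deep. Only $O(\omega^3E)$ such nodes involve an exceptional vertex.

Second, let $T$ be any set of an even number of vertices of $\mathcal K$. Then there is an edge set $J\subset\mathcal K$ whose odd-degree vertices are exactly $T$, with

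$$|J|\le K\Lambda(|T|+\omega^3E).\tag{17}$$

To see this, choose a maximal family of non-exceptional VN-side vertices of $\mathcal K$ at mutual distances above $2\Lambda$. Their balls of radius $\Lambda$ are disjoint, so the family has $O(\omega^3E)$ members. Add the exceptional vertices of $\mathcal K$, and call the resulting vertices centers. Every vertex of $\mathcal K$ is within distance $2\Lambda+1$ of a center.

Assign each vertex to a nearest center. Join the centers along a spanning tree of the adjacency graph of the resulting cells, and join each vertex of $T$ to its center. This gives a connected subgraph containing $T$ whose size obeys (17). Pair the vertices of $T$ and add connecting paths of this subgraph modulo 2 to obtain $J$.

*Moving the violations into $\mathcal K$.* Let $\mathcal U$ be the set of nodes that can be joined to an end node of an edge of $B$ by a path, possibly empty, whose edges carry ones and lie outside $B\cup\mathcal K$. Replace the local words on $\mathcal U$ by zero.

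The edges of $B$ now carry zeros at both ends. An edge outside $B\cup\mathcal K$ that carried ones has both ends or neither end in $\mathcal U$. Hence all violated edges now lie in $\mathcal K$, and there are at most $K|\mathcal U|$ of them.

To bound $|\mathcal U|$, follow such a path from a node of $\mathcal U$ in the original configuration. Stop at the first node that is an end of an edge of $B$, contains an exceptional vertex, or is the third heavy node met. This happens within $4\Lambda$ steps. Otherwise, the first $4\Lambda$ edges would include $\Lambda+1$ consecutive edges whose inner nodes are all light. They would form a path of $\mathcal H$ outside $\mathcal K$, and one of its first two vertices would be exceptional.

A path stopped at a third heavy node is a chain avoiding $B$, so at most $M$ starting nodes arise in that way. In the other cases, there are $O(M)$ possible stopping nodes. From each of them there are $O(\Lambda)$ reversed paths, since these can branch only at the start and at no more than three heavy nodes. Thus $|\mathcal U|=O(\Lambda M)$.

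*Removing the violations.* The number of violated edges has the same parity as the total number of ones on all sockets. If it is odd, some node carries a word $\mathbf c$ of odd weight. In that case, add $\mathbf c$ at a node of the same type whose edges all lie in $\mathcal K$. The violated edges are then even in number and still lie in $\mathcal K$.

Flip the VN socket of each violated edge. Let $T$ be the set of classes that received an odd number of these flips, so that $|T|$ is even. Choose $J$ as in (17), and flip both sockets of every edge of $J$.

No edge is now violated. Each class has received an even number of flips, so each node still carries a local codeword. The result is a codeword of $\pi$ that differs from $\xi$ at $O(\Lambda^2M)$ nodes. ∎
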